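\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\hilb}{Hilb}
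\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\spa}{span}

\title{Least spaces, lattice points, and non-unimodular zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{zonotopal algebra, lattice point, least space, graded Ehrhart theory,
harmonic algebra, arithmetic matroid}

\begin{document}

\begin{abstract}
The lattice points of a $d$-dimensional zonotope determine a graded space of
polynomials, their least space. For a unimodular zonotope this is the external
$\Pcal$-space of zonotopal algebra, and the least spaces of the dilates form a
finitely generated Cohen--Macaulay algebra. Reiner and Rhoades conjectured that
this harmonic algebra and its Hilbert series are always well behaved. We decide
both conjectures for the class of all lattice zonotopes. In the plane they are
true, and we compute the Hilbert function of the least space. In every dimension
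$d\ge 3$ there is a zonotope whose harmonic algebra is not finitely generated.
Moreover, zonotopes are universal: up to passing to a multiple, the section ring
of any class $H-cE$ on a toric variety blown up in a general point is the top
degree part of the harmonic algebra of a zonotope. It follows that for $d\ge6$
the graded Ehrhart series of a zonotope need not be rational, or even D-finite.
\end{abstract}

\maketitle

\section{Introduction}

Zonotopal algebra refines the number of lattice points in a zonotope to the
Hilbert series of a space of polynomials. It grew out of the theory of box
splines, and it links interpolation theory with matroids and power ideals
\cite{AP,HR}. Most of its results assume unimodularity. In this article we study
what happens to the interpolation spaces when this assumption is dropped.

Let $X\subseteq\Z^d$ be a finite list of vectors and let $Z(X)$ be its zonotope.
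De~Boor and Ron \cite{dBR} attached to every finite set a canonical graded space
of interpolating polynomials, the \emph{least space}. Holtz and Ron \cite{HR}
showed that for unimodular $X$, the least spaces of the lattice points and of the
interior lattice points of $Z(X)$ are the external and the internal
$\Pcal$-space. Hence their Hilbert series can be read off from the Tutte
polynomial. For arbitrary $X$, Lenz \cite{Lenz} constructed $\Pcal$-spaces whose
Hilbert series come from the arithmetic Tutte polynomial. To do so he replaced
polynomials by polynomials with periodic coefficients. This leaves open whether
the least spaces themselves have a good theory.

Reiner and Rhoades \cite{RR} gave this question a precise form. They showed that
the least spaces of the dilates of a lattice polytope form a ring, the
\emph{harmonic algebra}. They conjectured that it is finitely generated and
Cohen--Macaulay, and that its Hilbert series, the \emph{graded Ehrhart series},
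is rational and satisfies reciprocity. Crowley and Partida \cite{CP} proved both
conjectures for unimodular zonotopes. For other families see \cite{KMT,LM}.
Cavey \cite{Cavey} related harmonic algebras to toric varieties blown up in a
point, and he deduced from work of Gonz\'alez and Karu \cite{GK} that finite
generation fails for a triangle. His example is not centrally symmetric, and it
does not address rationality.

We prove three results about arbitrary lattice zonotopes. The first is that both
conjectures hold in the plane, where we also give a formula for the Hilbert
function. The second is that finite generation fails in dimension three. So the
conjecture on harmonic algebras holds for all $d$-dimensional lattice zonotopes
\emph{if and only if} $d\le2$. The third is that the section rings of all
blown-up toric varieties reappear in harmonic algebras of zonotopes. We use this
to disprove the rationality conjecture for zonotopes of dimension at least six.
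We do not decide rationality for zonotopes of dimension three, four and five.

\subsection*{Organisation of the article}
\begin{itemize}
\item Section~\ref{Sec:Prelim} fixes the notation and collects the theorems that
we quote.
\item Section~\ref{Sec:Results} recalls the unimodular case and states our results.
\item In Section~\ref{Sec:Plane} we prove the results in the plane, by dividing
out the central symmetry.
\item In Section~\ref{Sec:Lifting} we lift an arbitrary polytope to a centrally
symmetric one without changing a given section ring.
\item Sections~\ref{Sec:Three} and~\ref{Sec:Prism} contain two ways to pass from
this lift to a zonotope. The first one gives the three-dimensional example and
the second one gives universality.
\item In Section~\ref{Sec:Irrational} we compute an irrational volume and deduce
that the graded Ehrhart series need not be rational.
\item Section~\ref{Sec:Examples} compares the least spaces with the arithmetic
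Tutte polynomial in two examples.
\end{itemize}

\section{Preliminaries}\label{Sec:Prelim}

Let $\Lambda$ be a lattice of rank $d$. The zonotope of a finite list
$X\subseteq\Lambda$ is $Z(X)=\sum_{x\in X}[0,x]$. A \emph{lattice zonotope} is a
lattice translate of some $Z(X)$. The list is \emph{unimodular} if each basis
of $\Lambda\otimes\R$ contained in it generates $\Lambda$. For a set $S$ and a
linear form $\eta$ we put $\width_\eta(S)=\max_S\eta-\min_S\eta$.

\subsection{Least spaces}
A Laurent polynomial $f=\sum_{\lambda\in\Lambda}c_\lambda z^\lambda$ is a function
on the torus $T=\operatorname{Hom}(\Lambda,\CC^*)$. We write $\ord f$ for its
order of vanishing at the identity $e\in T$. The order is additive on products.
It does not drop when $f$ is restricted to a subtorus, and it does not change when
$\Lambda$ is replaced by a larger lattice of the same rank. If $y$ is a new
variable, then
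\begin{equation}\label{eq:ord}
 \ord\Bigl(\sum_i (y-1)^i f_i\Bigr)=\min_i\,(i+\ord f_i).
\end{equation}
For a bounded set $S\subseteq\Lambda\otimes\R$ and $j\in\Z$ we put
\[
 L(S):=\spa\{z^\lambda:\lambda\in S\cap\Lambda\},\qquad
 L_j(S):=\{f\in L(S):\ord f\ge j\}.
\]
Let $p_\lambda$ be the linear form in $\operatorname{Sym}(\Lambda\otimes\CC)$ given
by $\lambda$. The \emph{least term} of $f\ne0$ is the lowest non-zero homogeneous
component of the power series $\sum c_\lambda\exp(p_\lambda)$. Its degree is
$\ord f$.

\begin{Definition}[\cite{dBR}]
The \emph{least space} $V(S)$ is the span of the least terms of the non-zero
elements of $L(S)$. It is graded, and $V(S)_j\cong L_j(S)/L_{j+1}(S)$.
\end{Definition}

\subsection{Harmonic algebras}
Let $P$ be a $d$-dimensional lattice polytope. Its \emph{harmonic algebra} and its
\emph{interior ideal} are
\[
 \Hcal_P:=\bigoplus_{m\ge0}V(mP),\qquad
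 \overline{\Hcal}_P:=\bigoplus_{m\ge1}V(\interior mP).
\]
This agrees with the definition in \cite{RR}, see \cite{Cavey}. Their Hilbert
series are the \emph{graded Ehrhart series} $E_P(t,q)$ and $\overline E_P(t,q)$,
where $t$ records $m$ and $q$ records the degree.

\begin{Conjecture}[{\cite[Conjectures 5.5 and 1.1]{RR}}]\label{Conj}\leavevmode
\begin{enumerate}
\item[(A)] $\Hcal_P$ is finitely generated and Cohen--Macaulay. Its canonical module
is $\overline\Hcal_P$, with the $q$-degree raised by $d$.
\item[(B)] $E_P$ and $\overline E_P$ are quotients of integer polynomials by a
product of factors $1-t^aq^b$, and
$q^d\,\overline E_P(t,q)=(-1)^{d+1}E_P(t^{-1},q^{-1})$.
\end{enumerate}
\end{Conjecture}
Conjecture 1.1 in \cite{RR} has a further clause that only concerns simplices.
Statement (A) implies (B), by the usual duality for Hilbert series of
Cohen--Macaulay rings.

Let $Y_P$ be the blow-up in $e$ of the toric variety of $P$. Let $E$ be the
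exceptional divisor and let $H$ be the pull-back of the toric divisor defined by
$P$. Then $H^0(Y_P,mH-jE)=L_j(mP)$ for $m\ge0$. For an integer $c\ge0$, the
section ring of $H-cE$ is therefore
\[
 R(P,c):=\bigoplus_{m\ge0}L_{mc}(mP).
\]

\begin{Lemma}\label{Lem:ray}
If $\Hcal_P$ is finitely generated, then so is $R(P,c)$.
\end{Lemma}
\begin{proof}
Choose finitely many $f_i\in L(m_iP)$ whose least terms generate $\Hcal_P$. By
descending induction on $j$, the space $L_j(mP)$ is spanned by the products
$\prod f_i^{n_i}$ with $\sum n_im_i=m$ and $\sum n_i\ord f_i\ge j$. By Gordan's
lemma, the exponent vectors $n$ with $\sum n_i(\ord f_i-cm_i)\ge0$ form a finitely
generated monoid.
\end{proof}

\subsection{Results from algebraic geometry}

\begin{Theorem}[\cite{GK}]\label{Thm:GK}
There are a lattice triangle $P$ and an integer $c>0$ such that $R(kP,kc)$ is not
finitely generated for any $k\ge1$.
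\end{Theorem}
Indeed, Gonz\'alez and Karu show that the blow-up of $\mathbb P(15,26,7)$ in $e$
carries a nef and big divisor that is not semiample (see also \cite{Cavey}). Such
a divisor does not have a finitely generated section ring
\cite[Theorem 2.3.15]{Laz}.

\begin{Theorem}\label{Thm:Fano}
Let $W$ be a $\Q$-factorial complex projective variety. Suppose that there is a
klt pair $(W,\Delta)$ with $\Delta\ge0$ and $-(K_W+\Delta)$ nef and big.
\begin{enumerate}
\item[(i)] The cone of curves of $W$ is spanned by finitely many curves, and
$H^1(W,D)=0$ for each nef Weil divisor $D$.
\item[(ii)] Let $D_1,D_2$ be Weil divisors with linearly independent classes, such
that some integer combination of them is ample. Then
$\bigoplus_{m,j\in\Z}H^0(W,mD_1+jD_2)$ is a finitely generated Cohen--Macaulay
ring with canonical module $\bigoplus_{m,j\in\Z} H^0(W,K_W+mD_1+jD_2)$.
\end{enumerate}
\end{Theorem}
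Part (i) is the cone theorem and Kawamata--Viehweg vanishing \cite{KoM}. For (ii),
the Cox ring of $W$ is finitely generated and log terminal \cite{BCHM,GOST}. The
ring in question consists of the invariants of a diagonalisable group acting on
it, so it has rational singularities \cite{Boutot}. The canonical module is
computed in \cite{HK}.

\begin{Theorem}[{\cite[Section 9]{KeM}}]\label{Thm:BMY}
Let $W$ be a complex projective surface with quotient singularities and with
$-K_W$ nef. If $r_1,\dots,r_k$ are the orders of its local fundamental groups,
then $\sum_i(1-1/r_i)\le\chi_{\mathrm{top}}(W)$.
\end{Theorem}

\section{Results}\label{Sec:Results}

\subsection{The unimodular case}
Let $X$ be a unimodular spanning list of $N$ vectors with Tutte polynomial
$\mathfrak T_X$. Then $V(Z(X))$ is spanned by the products $\prod_{x\in Y}p_x$ for
$Y\subseteq X$, and by \cite{AP,HR}
\begin{equation}\label{eq:Tutte}
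 \hilb(V(Z(X)),q)=q^{N-d}\,\mathfrak T_X(1+q,q^{-1}).
\end{equation}
Both parts of Conjecture~\ref{Conj} hold for $Z(X)$ \cite{CP}.

\subsection{The general case}
Our main theorem determines how far the latter result extends.

\begin{Theorem}\label{Thm:Main}\leavevmode
\begin{enumerate}
\item[(i)] Both parts of Conjecture~\ref{Conj} hold for every lattice zonotope of
dimension at most two.
\item[(ii)] For every $d\ge3$ there is a $d$-dimensional lattice zonotope whose
harmonic algebra is not finitely generated.
\end{enumerate}
\end{Theorem}

In the plane, formula \eqref{eq:Tutte} is replaced by a recursion. We call a finite
set $S\subseteq\Lambda$ \emph{symmetric convex} if it is centrally symmetric and
$S=\conv(S)\cap\Lambda$. The lattice points and the interior lattice points of a
zonotope are such sets.

\begin{Theorem}\label{Thm:Formula}
Let $S\subseteq\Z^2$ be symmetric convex. Then
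$\dim V(S)_j=e_j(S)-e_{j+2}(S)$ for $j\ge0$, where $e_j(\emptyset)=0$ and
otherwise $e_j(S)$ is determined as follows.
\begin{enumerate}
\item[(a)] Suppose that $\width_\eta(S)<j$ for a primitive integral form $\eta$, and
let $v$ generate $\ker\eta\cap\Z^2$. Then $e_j(S)=e_{j-1}(S\cap(S-v))$.
\item[(b)] If there is no such $\eta$, then
$e_j(S)=\lceil\abs S/2\rceil-\lfloor j^2/4\rfloor$ for even $j$, and
$e_j(S)=\lfloor\abs S/2\rfloor-\lfloor j^2/4\rfloor$ for odd $j$.
\end{enumerate}
\end{Theorem}

In higher dimension, zonotopes are as complicated as arbitrary polytopes.

\begin{Theorem}[Universality]\label{Thm:Universal}
Let $P$ be a lattice polytope of dimension $d\ge1$ and let $c\ge0$ be an integer.
There are integers $k,\nu\ge1$ and a lattice zonotope $Z$ of dimension $d+3$ such
that $V(mZ)_j=0$ for all $j>\nu m$, and
\[
 \bigoplus_{m\ge0}V(mZ)_{\nu m}\;\cong\;R(kP,kc)
\]
as graded rings.
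\end{Theorem}

\begin{Theorem}\label{Thm:Irrational}
For every $d\ge6$ there is a $d$-dimensional lattice zonotope $Z$ such that
$E_Z(t,q)$ satisfies no non-trivial linear differential equation in $t$ with
coefficients in $\CC[t,q]$. In particular, $E_Z$ is neither rational nor algebraic.
\end{Theorem}

\begin{Remark}\label{Rem:product}
By \eqref{eq:ord}, $V(m(Z\times[0,1]))=V(mZ)\otimes\spa\{1,s,\dots,s^m\}$. So
$\Hcal_Z$ is a quotient of $\Hcal_{Z\times[0,1]}$, and the conclusion of
Theorem~\ref{Thm:Universal} passes from $(Z,\nu)$ to $(Z\times[0,1],\nu+1)$. It
will therefore be enough to construct the examples in dimensions three and six.
\end{Remark}

\section{Central symmetry and the proofs in the plane}\label{Sec:Plane}

The proofs in this section rest on one observation. Dividing by the central
symmetry cancels the discrepancy of the blow-up in $e$, and the quotient is a
surface of Fano type. It is a model of the Cayley cubic, whose log Calabi--Yau
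structure is well known (see e.g.\ \cite{GHKS}).

Let $S\subseteq\Z^2$ be a finite set that is symmetric about a point $o$. For
$f\in L(S)$ put $f^*(z):=z^{2o}f(z^{-1})$, and for $j\in\Z$ let
\[
 L_j^\circ(S):=\{f\in L_j(S): f^*=(-1)^jf\},\qquad e_j(S):=\dim L_j^\circ(S).
\]
The condition $f^*=\pm f$ says that the power series
$\exp(-p_o)\sum c_\lambda\exp(p_\lambda)$ is even or odd, respectively. So the
non-zero elements of $L_j^\circ(S)$ have order congruent to $j$ modulo $2$.
Furthermore, $f\in L_j(S)$ and $\frac12(f+(-1)^jf^*)$ have the same term of degree
$j$. Hence
\begin{equation}\label{eq:parity}
 V(S)_j\cong L_j^\circ(S)/L_{j+2}^\circ(S)\qquad\text{for all }j\in\Z .
\end{equation}

\subsection{The quotient surface}
Let $P$ be a lattice polygon that is symmetric about $o$. The inversion $\iota$ of
$T$ extends to $Y:=Y_P$. It fixes $E$ pointwise, and its other fixed points are
the three points of order two in $T$. It acts freely near the toric boundary. Let
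$\pi:Y\to W$ be the quotient by $\iota$ and let $B$ be the image of the boundary.
The surface $W$ has quotient singularities, so it is $\Q$-factorial.

\begin{Lemma}\label{Lem:W}
We have $K_W\sim-B$, and $W$ satisfies the hypothesis of Theorem~\ref{Thm:Fano}.
There are Weil divisors $D_1,D_2$ on $W$ with $\pi^*D_1\sim H$ and
$\pi^*D_2\sim-E$, and multiplicative identifications
\[
 H^0(W,mD_1+jD_2)=L_j^\circ(mP),\qquad
 H^0(W,K_W+mD_1+jD_2)=L_j^\circ(\interior mP)
\]
for $m\ge0$. For $m<0$ both spaces vanish.
\end{Lemma}
\begin{proof}
The form $dz_1\wedge dz_2/z_1z_2$ is $\iota$-invariant. On $Y$ it has a simple pole
along the boundary and a simple zero along $E$, which is the ramification curve of
$\pi$. So it descends to a form with divisor $-B$.

The polygon $P-o$ contains the origin in its interior. It defines an
$\iota$-invariant $\Q$-divisor that is $\Q$-linearly equivalent to $H$ and has a
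positive coefficient on every boundary component. This divisor descends to a nef
and big divisor $A$ with support $B$. Let $\Delta=B-\varepsilon A$ for a small
rational $\varepsilon>0$. Near $B$, the pair $(W,\Delta)$ is locally a toric pair
with coefficients in $[0,1)$. Elsewhere $W$ has only $A_1$-singularities. So the
pair is klt, and $-(K_W+\Delta)\equiv\varepsilon A$.

Let $h=z^u+z^{2o-u}$ for a vertex $u$ of $P$, and let $\phi=z_1-z_1^{-1}$. The
divisors $H+\divi h$ and $\divi\phi-E$ are $\iota$-invariant and do not involve
$E$. Hence they are the pull-backs of Weil divisors $D_1$ and $D_2$. An invariant
rational function $g$ is a section of $mD_1+jD_2$ if and only if $f=gh^m\phi^j$ is
a section of $mH-jE$. Invariance of $g$ means $f^*=(-1)^jf$. Adding $K_W=-B$
requires in addition that $f$ vanishes along the boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(i)]
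Segments are treated in \cite{RR}. Let $P$ be a two-dimensional lattice zonotope.
The divisor $mH-E$ is ample for large $m$. So by Lemma~\ref{Lem:W} and
Theorem~\ref{Thm:Fano}(ii), the domain $R=\bigoplus_{m\ge0,\,j\in\Z}L_j^\circ(mP)$
is finitely generated and Cohen--Macaulay, with canonical module
$\omega=\bigoplus L_j^\circ(\interior mP)$.

Let $s\in R$ be the constant $1$, placed in degree $(m,j)=(0,-2)$. Multiplication
by $s$ is the inclusion $L^\circ_{j+2}\subseteq L^\circ_j$. By \eqref{eq:parity},
$R/sR\cong\Hcal_P$ and $\omega/s\omega\cong\overline\Hcal_P$. Since $s$ is a
non-zero-divisor, $\Hcal_P$ is Cohen--Macaulay. Its canonical module is
$\omega/s\omega$, twisted by the degree of $s$. The twist raises the $q$-degree by
two. This proves (A), and (B) follows.
\end{proof}

The identification of the canonical module also follows from the other two
assertions in (A) by the recent preprint \cite{Can}.

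\subsection{The Hilbert function}

\begin{Lemma}\label{Lem:nef}
Let $P$ be as above and $j\ge0$. If $\width_\eta(P)\ge j$ for all primitive
integral forms $\eta$, then $D_1+jD_2$ is nef.
\end{Lemma}
\begin{proof}
Let $\hat W$ be the minimal resolution of $W$. It is the quotient by $\iota$ of a
smooth toric surface that has been blown up in the four points of order at most
two. The four exceptional curves give four disjoint $(-2)$-curves on $\hat W$. As
in Lemma~\ref{Lem:W}, the image $\hat B$ of the boundary is anticanonical and
Theorem~\ref{Thm:Fano} applies to $\hat W$. So the cone of curves is polyhedral.
The Picard number is at least three, so each extremal ray is spanned by a curve
$\Gamma$ with $\Gamma^2<0$.

The pull-back of $D_1+jD_2$ is non-negative on the four $(-2)$-curves and on the
components of $\hat B$. For any other $\Gamma$, adjunction gives
$\hat B\cdot\Gamma\le\Gamma^2+2\le1$. Hence the preimage of $\Gamma$ meets the
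toric boundary in at most two points, transversally and away from the torus fixed
points. So the Newton polygon of its equation has lattice perimeter at most two.
It is then a primitive segment $[0,v]$, and the preimage is a curve
$C=\{z^v=\text{const}\}$. If $\eta$ is the primitive form that vanishes on $v$,
then $(H-jE)\cdot C\ge\width_\eta(P)-j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Formula}]
By \eqref{eq:parity} it remains to check that the numbers $e_j(S)$ satisfy (a)
and (b).

(a) Restrict $f\in L_j(S)$ to the subtorus $z^v=1$. The result is a Laurent
polynomial in one variable whose exponents range over an interval of length less
than $j$, and whose order is at least $j$. So it is zero, and $f=(1-z^v)g$. Newton
polygons add under multiplication. Hence $f\in L(S)$ if and only if
$g\in L(S\cap(S-v))$. The set $S\cap(S-v)$ is symmetric convex with centre $o-v/2$.
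Division by $1-z^v$ lowers the order by one and reverses the sign in $f^*=\pm f$.

(b) The $(-1)^j$-eigenspace of $*$ on $L(S)$ has dimension $\lceil\abs S/2\rceil$
for even $j$ and $\lfloor\abs S/2\rfloor$ for odd $j$. This settles $j=0$. For
$j\ge1$ the set $P=\conv(S)$ is a polygon. Consider the exact sequence
\[
 0\to L_j(S)\to L(S)\to\Ocal_e/\mathfrak m_e^j\to H^1(Y,H-jE).
\]
The $(-1)^j$-eigenspace of the last term is $H^1(W,D_1+jD_2)$. It vanishes by
Lemma~\ref{Lem:nef} and Theorem~\ref{Thm:Fano}(i). The $(-1)^j$-eigenspace of
$\Ocal_e/\mathfrak m_e^j$ consists of the jets in degrees $j-2,j-4,\dots$. Its
dimension is $(j-1)+(j-3)+\dots=\lfloor j^2/4\rfloor$.
\end{proof}

\section{Lifting to a centrally symmetric polytope}\label{Sec:Lifting}

For $a\in\Z^n$ let $\abs a=\sum a_i$. In this section and the next one we work
with the lattices
\[
 \mathsf D_n:=\{a\in\Z^n:\abs a\text{ is even}\}.
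\]
This is no restriction, as every lattice of rank $n$ is isomorphic to
$\mathsf D_n$. The advantage is that a Laurent polynomial $F$ is supported on
$\mathsf D_n$ if and only if $F(-z)=F(z)$. Hence it vanishes to the same order at
$(1,\dots,1)$ and at $(-1,\dots,-1)$.

For $w\in\Z_{\ge0}^n$ let $[0,w]$ denote, in this section only, the box
$\prod[0,w_i]$. The polynomials
\[
 \phi_\alpha:=\prod_i(1-z_i)^{\alpha_i}(1+z_i)^{w_i-\alpha_i},
 \qquad \alpha\in[0,w]\cap\Z^n,
\]
form a basis of the space of polynomials with exponents in $[0,w]$. The order of a
linear combination is the smallest $\abs\alpha$ that occurs in it, and
\begin{equation}\label{eq:phi}
 \phi_\alpha(-z)=\phi_{w-\alpha}(z),\qquad
 z^w\phi_\alpha(z^{-1})=(-1)^{\abs\alpha}\phi_\alpha(z).
\end{equation}

\begin{Lemma}\label{Lem:box}
Let $F\ne0$ be supported on $\mathsf D_n$, and suppose that its $i$th exponents
range over an interval of length $w_i$. Then $\ord F\le\frac12\sum w_i$.
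\end{Lemma}
\begin{proof}
After multiplication by a monomial, $F$ has exponents in $[0,w]$ and
$F(-z)=\pm F(z)$. If $\phi_\alpha$ occurs in $F$, then so does $\phi_{w-\alpha}$.
\end{proof}

Now let $b\in\Z_{\ge0}^d$, let $P\subseteq[0,b]$ be a rational polytope, and let
$c\ge0$ be an integer with $2c<\abs b$. We put
\[
 b_0:=\abs b-2c,\qquad \hat b:=(b_0,b),\qquad \tau:=\abs b-c=\tfrac12\abs{\hat b}.
\]
Let $\Diamond\subseteq\R^d$ be the unit ball of the $\ell_1$-norm. The \emph{lift}
of $P$ is the polytope
\begin{equation}\label{eq:K}
 K:=\{(a_0,a)\in[0,\hat b]:\ a\in P+a_0\Diamond,\ \ b-a\in P+(b_0-a_0)\Diamond\}.
\end{equation}
It is rational and symmetric about $\hat b/2$. Multiplying $P$, $b$ and $c$ by $m$
multiplies $K$ and $\tau$ by $m$.

\begin{Proposition}\label{Prop:lift}
We have $L_{m\tau+1}(mK)=0$ for all $m\ge 0$. Setting $z_0=0$ defines an
isomorphism $R(K,\tau)\to R(P,c)$.
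\end{Proposition}
\begin{proof}
The substitution is multiplicative, and by homogeneity we may assume $m=1$. The
first statement follows from Lemma~\ref{Lem:box}.

Let $F\in L_\tau(K)$. By \eqref{eq:phi}, only $\phi_\alpha$ with $\abs\alpha=\tau$
occur in $F$. Setting $z_0=0$ sends $\phi_{(\alpha_0,\beta)}$ to $\phi_\beta$, and
$\beta$ determines $\alpha_0=\tau-\abs\beta$. So the map is injective. The image of
$F$ has order at least $\tau-b_0=c$, and it is supported on $P$ by \eqref{eq:K}.

Conversely, let $f=\sum g_\beta\phi_\beta\in L_c(P)$. Since $f$ is even, we have
$g_\beta=g_{b-\beta}$. Thus $c\le\abs\beta\le\abs b-c$ whenever $g_\beta\ne0$, that
is, $0\le\tau-\abs\beta\le b_0$. So we can define
\[
 F:=\sum_\beta g_\beta\,\phi_{(\tau-\abs\beta,\,\beta)} .
\]
This polynomial has exponents in $[0,\hat b]$, order at least $\tau$, and
restriction $f$. It is even, because
$\hat b-(\tau-\abs\beta,\beta)=(\tau-\abs{b-\beta},b-\beta)$.

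It remains to show that $F$ is supported on $K$. The coefficient of $z_0^i$ in
$(1-z_0)^n(1+z_0)^{b_0-n}$ is the Krawtchouk polynomial
$\sum_l(-1)^l\binom nl\binom{b_0-n}{i-l}$, which has degree at most $i$ in $n$. The
operator
\[
 \Theta:=\frac12\sum_{i=1}^d\Bigl(b_i(1-z_i)-(1-z_i^2)\frac{\partial}{\partial z_i}\Bigr)
\]
satisfies $\Theta\phi_\beta=\abs\beta\phi_\beta$. Hence the coefficient of $z_0^i$
in $F$ is obtained by applying to $f$ a polynomial in $\Theta$ of degree at most
$i$. Each application of $\Theta$ moves exponents by an element of $\Diamond$. So
this coefficient is supported on $P+i\Diamond$, which is the first condition in
\eqref{eq:K}. By the second identity in \eqref{eq:phi}, the support of $F$ is
symmetric about $\hat b/2$. This gives the second condition.
\end{proof}

\section{A three-dimensional zonotope and the proof of
Theorem~\ref{Thm:Main}(ii)}\label{Sec:Three}

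All faces of a zonotope are centrally symmetric, so a triangle cannot be a face.
However, a triangle is half of a parallelogram. We construct a zonotope in which a
fixed factor of the sections cuts one facet in half.

Let $P$ and $c$ be as in Theorem~\ref{Thm:GK}. We identify the lattice with
$\mathsf D_2$ and translate $P$ so that its vertices are $p$, $p+g_1$ and $p+g_2$,
where $p=(0,p_2)$ and both $g_1$ and $g_2$ have first coordinate $\ell>0$. The
parallelogram
\[
 \Phi:=p+[0,g_1]+[0,g_2]
\]
has width $2\ell$ and some height $h$, and $P=\Phi\cap\{a_1\le\ell\}$. Put
$b_1=\ell$. Choose $p_2$ and $b_2$ so large that $b_0>0$ and that $P$ has distance at
least $h+4\ell$ from the lines $a_2=0$ and $a_2=b_2$. Let $K$ be the lift
\eqref{eq:K}, and let $v=(1,1,0)\in\mathsf D_3$.

We will use the coordinates $(a_0,\zeta,a_2)$ with $\zeta=a_1-a_0/2$, and the box
\[
 \mathcal B:=\{\,0\le a_0\le b_0+4\ell,\quad -b_0/2\le\zeta\le3\ell,\quad
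 0\le a_2\le b_2\,\}.
\]

\begin{Lemma}\label{Lem:sandwich}
There is a rational zonotope $Z$ with $K+[0,4\ell v]\subseteq Z\subseteq\mathcal B$
and $Z\cap\{a_0=0\}=\{0\}\times\Phi$.
\end{Lemma}
\begin{proof}
Let $\mathcal B'$ be the projection of $\mathcal B$ to the $(\zeta,a_2)$-plane. Let
$\Omega$ be the axis-parallel rectangle for which $\Phi+\Omega$ has bounding box
$\mathcal B'$. Its $\zeta$-range is $[-b_0/2,\ell]$, and it contains the origin in
its interior. So $\Omega=\sum_{i=1}^4[0,r_i]$ for four vectors $r_i$ along the
axes. Choose a rational $\delta>0$ with $8\delta\le b_0+4\ell$ and
$[-8\delta,8\delta]^2\subseteq\Omega$. In the coordinates $(a_0,\zeta,a_2)$ we define
\[
 Z:=\{0\}\times\Phi+\sum_{i=1}^4[0,(\delta,r_i)]+[0,(b_0+4\ell-4\delta,0,0)].
\]
This zonotope has bounding box $\mathcal B$ and the required bottom face. For
$0\le y\le(b_0+4\ell)/2$, its slice at height $y$ contains
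$\Phi+\min(1,y/4\delta)\,\Omega$.

Both $Z$ and $K+[0,4\ell v]$ are symmetric about the centre of $\mathcal B$. So it
suffices to consider a point $(a_0,a_1,a_2)+sv$, with $(a_0,a_1,a_2)\in K$ and
$0\le s\le4\ell$, whose height $y=a_0+s$ is at most $(b_0+4\ell)/2$. Its projection
to the $(\zeta,a_2)$-plane is
\[
 u=(a_1-a_0/2+s/2,\ a_2)\in\mathcal B'.
\]
By \eqref{eq:K}, $u\in P+[-2y,2y]^2\subseteq\Phi+(y/4\delta)\Omega$. This settles the
case $y\le4\delta$.

For larger $y$ we have to show that $u\in\Phi+\Omega$. This set contains each point
of $\mathcal B'$ that has distance at least $h$ from both horizontal sides. It also
contains each point of $\mathcal B'$ that has distance at least $2\ell$ from both
vertical sides. Suppose that $u$ is not of the first kind. Then $a_2$ has distance
at least $4\ell$ from the second coordinates of all points of $P$ and of $b-P$. By
\eqref{eq:K}, $4\ell\le a_0\le b_0-4\ell$. Hence the first coordinate of $u$ lies in
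$[-b_0/2+2\ell,\ \ell]$, and $u$ is of the second kind.
\end{proof}

We multiply all data by a common integer, so that $Z$ becomes a lattice zonotope.
The ring $R(P,c)$ is still not finitely generated.

\begin{Proposition}\label{Prop:quotient}
Setting $z_0=0$ defines a surjection $R(Z,\tau+4\ell)\to R(P,c)$.
\end{Proposition}
\begin{proof}
By homogeneity it suffices to consider the degree $m=1$. Let $F\in L_{\tau+4\ell}(Z)$
be non-zero, and suppose that $F=(1-z^v)^jF'$. Put $j'=4\ell-j$. If $a$ is an exponent
of $F'$, then $a$ and $a+jv$ lie in $Z\subseteq\mathcal B$. This gives
\begin{equation}\label{eq:exponents}
 0\le a_0\le b_0+j',\qquad -\frac{b_0}2\le a_1-\frac{a_0}2\le\ell+\frac{j'}2,\qquad
 0\le a_2\le b_2 .
\end{equation}
In particular $-b_0-j'/2\le a_1-a_0\le b_1+j'/2$.

First take $j$ maximal. Substituting $z_0=z_1^{-1}$ in $F'$ yields a non-zero Laurent
polynomial with exponents of the form $(a_1-a_0,a_2)\in\mathsf D_2$. By
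Lemma~\ref{Lem:box},
\[
 \tau+4\ell\le\ord F\le j+\frac{b_0+b_1+j'+b_2}2=\tau+4\ell-\frac{j'}2 .
\]
Hence $j\ge4\ell$.

So we may now take $j=4\ell$ and $j'=0$. Let $f=F|_{z_0=0}=F'|_{z_0=0}$. It is
supported on $\Phi$, and by \eqref{eq:exponents} its exponents satisfy $a_1\le\ell$.
Thus $f\in L(P)$. The polynomial $F'$ has order at least $\tau$ and degree at most
$b_0$ in $z_0$. By \eqref{eq:ord}, all coefficients in its expansion in powers of
$z_0-1$ have order at least $\tau-b_0=c$. So $f\in L_c(P)$, and the map is well
defined.

Conversely, let $f\in L_c(P)$. By Proposition~\ref{Prop:lift} it is the restriction
of some $F'\in L_\tau(K)$. By Lemma~\ref{Lem:sandwich}, $(1-z^v)^{4\ell}F'$ lies in
$L_{\tau+4\ell}(Z)$, and it also restricts to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(ii)]
By Proposition~\ref{Prop:quotient}, the ring $R(Z,\tau+4\ell)$ is not finitely
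generated. By Lemma~\ref{Lem:ray}, neither is $\Hcal_Z$. For $d>3$ use
Remark~\ref{Rem:product}.
\end{proof}

\section{Skew prisms and the proof of Theorem~\ref{Thm:Universal}}\label{Sec:Prism}

\begin{Proposition}\label{Prop:prism}
Let $K$ be a lattice polytope of dimension $n\ge2$ with $K=-K$. Let $\tau>2$ be an
integer such that $L_{m\tau+1}(mK)=0$ for all $m$. Then there are an integer $\nu$
and a lattice zonotope $Z$ of dimension $n+2$ with $L_{m\nu+1}(mZ)=0$ for all $m$ and
$R(Z,\nu)\cong R(K,\tau)$.
\end{Proposition}
\begin{proof}
Let $\norm\cdot$ be the norm with unit ball $K$. Applying the hypothesis to high
powers of a Laurent polynomial $g\ne0$, we obtain
\begin{equation}\label{eq:norm}
 \ord g\le\tau\max\{\norm u: u\text{ is an exponent of }g\}.
\end{equation}
Let $\pm v_1,\dots,\pm v_r$ be the vertices of $K$. Choose an integer
$N>(2r-2)\tau$, and put $\gamma=(2r-2)/N$ and $\nu=N+\tau$. Let $Z$ be the zonotope
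generated by the $2r+1$ vectors
\[
 (\pm v_i,1,0)\quad(1\le i\le r)\qquad\text{and}\qquad(0,2r-2,N).
\]
It is a skew prism over the zonotope $Z_0$ generated by the vectors $(\pm v_i,1)$.
We call the two new variables $y_1$ and $y_2$.

Each point $(u,i)\in mZ_0$ satisfies $\norm u\le i$. The centre of $mZ_0$ is
$(0,rm)$, so by symmetry $\norm u\le2rm-i$. Hence each $(u,i,l)\in mZ$ satisfies
\begin{equation}\label{eq:prism}
 \norm u\le i-\gamma l,\qquad\norm u\le2rm-i+\gamma l,\qquad0\le l\le Nm .
\end{equation}
On the other hand, $mK\times\{m\}\subseteq mZ_0$, and by symmetry
$mK\times\{(2r-1)m\}\subseteq mZ_0$. Therefore $mZ$ contains
$mK\times\{(2r-1)m\}\times[0,Nm]$. So
\[
 \psi(g):=(y_2-1)^{Nm}\,y_1^{(2r-1)m}\,g
\]
defines an injective map $L_{m\tau}(mK)\to L_{m\nu}(mZ)$. These maps are compatible
with multiplication.

Now let $0\ne f\in L(mZ)$. Write $f=(y_2-1)^af_1$ with $a$ maximal, and
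$f_1|_{y_2=1}=(y_1-1)^bf_2$ with $b$ maximal. Put $g=f_2|_{y_1=1}\ne0$ and
$a'=Nm-a\ge0$. Then $\ord f\le a+b+\ord g$.

Let $u$ be an exponent of $g$. The coefficient of $z^u$ in $f_1|_{y_2=1}$ is non-zero
and divisible by $(y_1-1)^b$. So it has exponents $i_-$ and $i_+$ with
$i_+-i_-\ge b$. The coefficients of $z^uy_1^{i_-}$ and $z^uy_1^{i_+}$ in $f$ are
non-zero and divisible by $(y_2-1)^a$. So $f$ has an exponent $(u,i_-,l)$ with
$l\ge a$ and an exponent $(u,i_+,l')$ with $l'\le a'$. We apply the first inequality
in \eqref{eq:prism} to the former and the second one to the latter. Their sum is
\[
 2\norm u\le2rm-b-\gamma a+\gamma a'=2m-b+2\gamma a' .
\]
With \eqref{eq:norm} this yields
\[
 \ord f\le m\nu-(1-\gamma\tau)\,a'-(\tau/2-1)\,b .
\]
Both brackets are positive. Hence $\ord f\le m\nu$, and equality forces $a'=b=0$ and
$g\in L_{m\tau}(mK)$. In that case $f-\psi(g)$ lies in $L_{m\nu}(mZ)$. If it were
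non-zero, it would have $a'=0$ and $b\ge1$, which we have just excluded. So
$f=\psi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Universal}]
Identify the lattice of $P$ with $\mathsf D_d$. Choose $b\in4\Z^d$ with large entries
and translate $P$ so that $b/2$ is one of its vertices. Then $P$ lies in the box
defined by $b$, and $b_0>0$ and $\tau>2$. The lift $K$ contains $\hat b/2$ in its
interior. Choose $k\ge1$ so that $kK$ and its centre are integral with respect to
$\mathsf D_{d+1}$. By Proposition~\ref{Prop:lift}, a lattice translate of $kK$
satisfies the hypotheses of Proposition~\ref{Prop:prism} with the integer $k\tau$,
and $R(kK,k\tau)\cong R(kP,kc)$. This gives $Z$ and $\nu$. Since $L_{m\nu+1}(mZ)=0$,
taking least terms is an isomorphism from $R(Z,\nu)$ to $\bigoplus_mV(mZ)_{\nu m}$.
\end{proof}

\section{An irrational volume and the proof of
Theorem~\ref{Thm:Irrational}}\label{Sec:Irrational}

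In view of Theorem~\ref{Thm:Universal}, we need a ring $R(P,c)$ whose Hilbert function
has an irrational leading coefficient. We follow Cutkosky's method \cite{Cut} of
integrating volumes up to an irrational boundary of the effective cone of a surface.
Blown-up toric surfaces with non-polyhedral effective cones were first found in
\cite{CLTU}. The surface below was suggested by the K3 surface of discriminant three
studied by Vinberg \cite{Vin}, but we will not use this connection.

\begin{Proposition}\label{Prop:volume}
Let $Q$ be the hexagon with vertices $(0,0)$, $(-2,6)$, $(-5,8)$, $(-9,6)$, $(-8,3)$,
$(-2,-1)$. Then $L_j(mQ)=0$ for $j>10m$, and
\[
 \lim_{m\to\infty}\frac1{m^3}\sum_{j\ge0}\dim L_j(mQ)
 =\kappa:=\frac{1155}4+\frac{7\sqrt{21}}{36}.
\]
\end{Proposition}
\begin{proof}
\emph{The surfaces.}
Let $u_0=(1,0)$, $u_1=(1,1)$, $u_2=(0,1)$ and $u_{i+3}=-u_i$, with indices modulo $6$.
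Put $n_i=2u_i+u_{i+1}$ and $m_i=u_i+u_{i+1}$. The $n_i$ are the outer normals of $Q$.
The edges of $Q$ have alternating lattice lengths $2$ and $1$. So the lattice
automorphism $\sigma:u_i\mapsto u_{i+2}$ of order three preserves $Q$ up to
translation. We have $H^2=2\operatorname{area}(Q)=91$ and $\width_{u_i}(Q)=9$.

The minimal resolution $\hat Y$ of $Y=Y_Q$ is the blow-up in $e$ of the smooth toric
surface with the $18$ rays $u_i,n_i,m_i$. Its Picard number is $17$. The boundary
curves $U_i,N_i,M_i$ have self-intersections $-4,-1,-2$, and $\hat Y\to Y$ contracts
the six chains $M_{i-1}\cup U_i$. For $i=0,1,2$ let $C_i$ be the strict transform of
the closure of the one-parameter subgroup $u_i$. On $\hat Y$ these are disjoint
$(-1)$-curves, and $C_i$ meets $U_i$, $U_{i+3}$ and $E$ once each. Their images in $Y$
are disjoint as well and satisfy
\[
 C_i^2=-1+2\cdot\tfrac27=-\tfrac37,\qquad H\cdot C_i=9,\qquad E\cdot C_i=1 .
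\]

Let $S$ be obtained from $\hat Y$ by contracting the three curves $C_i$. It contains
three disjoint chains $M_{i-1},U_i,U_{i+3},M_{i+2}$ with self-intersections
$-2,-3,-3,-2$. Contracting them gives a projective surface $W$ \cite{Artin} and a
morphism $\varphi:Y\to W$ that contracts exactly the $C_i$. The surface $W$ has Picard
number $2$ and Euler characteristic $4$. It has three cyclic quotient singularities of
order $21$, which is the determinant of a chain.

Let $v_i$ be a primitive vector orthogonal to $u_i$. The divisor of
$(1-z^{v_i})(1-z^{-v_i})$ on $\hat Y$ shows that
$2(C_i+E)\sim\sum_\rho\abs{\langle v_i,\rho\rangle}D_\rho$, where $\rho$ runs over
the rays. Summing over $i$ gives $\sum C_i+3E\equiv\sum(U_i+2M_i+3N_i)$. Since
$K_{\hat Y}=E-\sum(U_i+M_i+N_i)$, we obtain
\begin{equation}\label{eq:KS}
 K_S\equiv-\frac13\sum_{i=0}^5(M_i+2U_i),\qquad K_W\equiv0 .
\end{equation}

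For $c\in\R$ let $D_c=H-cE$ on $Y$, and let $\bar D_c=\varphi_*D_c$. Then
\begin{equation}\label{eq:Zariski}
 D_c=\varphi^*\bar D_c+\tfrac73(c-9)\sum C_i,\qquad
 \bar D_c^{\,2}=91-c^2+7(c-9)^2 .
\end{equation}
This quadratic polynomial has the two distinct roots $\frac{21}2\pm\frac{\sqrt{21}}6$.
So $\varphi_*H$ and $\varphi_*E$ are linearly independent, and $\sigma$ acts trivially
on the N\'eron--Severi space of $W$.

\emph{The surface $W$ has no negative curves.}
Suppose that $\Gamma\subseteq W$ is an irreducible curve with $\Gamma^2<0$. Then
$\sigma\Gamma\cdot\Gamma<0$, so $\sigma\Gamma=\Gamma$. As $\sigma$ permutes the three
chains cyclically, the strict transform $\tilde\Gamma\subseteq S$ has the same vector
$x\in\Z_{\ge0}^4$ of intersection numbers with each of them. Let $-A$ be the
intersection matrix of a chain. Adjunction and \eqref{eq:KS} give
\[
 \Gamma^2=\tilde\Gamma^2+3\,x^TA^{-1}x\ \ge\ -2+(x_1+2x_2+2x_3+x_4)+3\,x^TA^{-1}x .
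\]
The matrix $A^{-1}$ has positive entries, and its diagonal entries are at least $1/3$.
So $x\ne0$ would imply $\Gamma^2\ge0$. Hence $\Gamma$ lies in the smooth locus of $W$,
and by adjunction it is a $(-2)$-curve. Contracting it gives a projective surface with
numerically trivial canonical class and Euler characteristic $3$, whose singularities
have orders $21,21,21,2$. But $3\cdot\frac{20}{21}+\frac12>3$. This contradicts
Theorem~\ref{Thm:BMY}.

\emph{The volumes.}
It follows that every effective class on $W$ is nef. So the nef cone is the closure of
the positive cone. We have $\bar D_9^{\,2}=10$ and $\bar D_9\cdot\varphi_*H=91$. Hence
$\bar D_c$ is nef for $9\le c\le\theta:=\frac{21}2-\frac{\sqrt{21}}6$. In particular,
$D_9=\varphi^*\bar D_9$ is nef, and so is $D_c$ for $0\le c\le9$. For $c\ge9$, the
exceptional part in \eqref{eq:Zariski} is effective, so $\vol(D_c)=\vol(\bar D_c)$. The
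volume is non-increasing in $c$. We conclude that
\[
 \vol(D_c)=\begin{cases}
 91-c^2&\text{for }0\le c\le9,\\
 91-c^2+7(c-9)^2&\text{for }9\le c\le\theta,\\
 0&\text{for }c\ge\theta .
 \end{cases}
\]
If $D_c$ is effective, then $D_{c'}$ is big for $0\le c'<c$. Since $\theta<10$, this
proves the first claim. Finally, $\dim L_j(mQ)$ is monotone in $j$, and
$m^{-2}\dim L_{\lceil mc\rceil}(mQ)$ tends to $\frac12\vol(D_c)$. So the limit in the
second claim equals
\[
 \frac12\int_0^\theta\vol(D_c)\,dc
 =\frac12\Bigl(576+\frac32+\frac{7\sqrt{21}}{18}\Bigr)=\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Irrational}]
Let $P=Q\times[0,10]$ and $c=10$. By \eqref{eq:ord} and Proposition~\ref{Prop:volume},
\[
 \dim L_{10m}(mP)=\sum_{j=0}^{10m}\dim L_j(mQ)\sim\kappa m^3 .
\]
Theorem~\ref{Thm:Universal} and Remark~\ref{Rem:product} give, for each $d\ge6$, a
zonotope $Z$ and integers $k,\nu$ such that $V(mZ)$ vanishes above degree $\nu m$ and
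$a_m:=\dim V(mZ)_{\nu m}\sim\kappa k^3m^3$. Thus $E_Z(tq^\nu,q^{-1})$ is a power series
in $t$ and $q$, and its value at $q=0$ is $a(t)=\sum a_mt^m$.

Suppose that $E_Z$ satisfies a linear differential equation as in the theorem. Then so
does $E_Z(tq^\nu,q^{-1})$. We scale its equation by a power of $q$ so that the
coefficients are polynomials that are not all divisible by $q$, and we set $q=0$. This
gives a non-trivial linear differential equation for $a(t)$. So $a(t)$ can be continued
beyond the unit circle. Its coefficients are integers, so $a(t)\in\Q(t)$ by the
P\'olya--Carlson theorem \cite{Carlson}. Then $\lim_{t\nearrow1}(1-t)^4a(t)$ is a
rational number. But this limit equals $6\kappa k^3$, a contradiction.
\end{proof}

\section{Examples}\label{Sec:Examples}

\begin{Example}[Zwart--Powell]
Let $X=((1,0),(0,1),(1,1),(-1,1))$. The lattice points of $Z(X)$ form a $4\times4$ grid
without its corners. This set $S$ has $12$ points and minimal width $3$. So
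Theorem~\ref{Thm:Formula}(b) gives $(e_0,e_1,e_2,e_3)=(6,6,5,4)$.

For $j=4$, two applications of (a) lead to the five lattice points of a diamond and to
$j=2$. Hence $e_4=3-1=2$. For $j\ge5$ the recursion ends with the empty set. Therefore
\[
 \hilb(V(Z(X)),q)=1+2q+3q^2+4q^3+2q^4 .
\]
The arithmetic Tutte polynomial is $\alpha^2+\beta^2+2\alpha+2\beta+1$ \cite{Lenz}.
Substituting it into \eqref{eq:Tutte} gives $1+2q+4q^2+4q^3+q^4$. The total dimension is
correct, but the coefficient of $q^2$ is too large for a space of polynomials in two
variables.
\end{Example}

\begin{Example}[The arithmetic matroid does not determine the Hilbert series]
The lists $X=((1,0),(1,5))$ and $X'=((1,0),(2,5))$ both consist of two primitive vectors
with determinant $5$. So they define the same arithmetic matroid \cite{DM}. Both
zonotopes contain eight lattice points, but Theorem~\ref{Thm:Formula} gives
\begin{align*}
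 \hilb(V(Z(X)),q)&=1+2q+2q^2+q^3+q^4+q^5,\\
 \hilb(V(Z(X')),q)&=1+2q+3q^2+2q^3 .
\end{align*}
\end{Example}

\end{document}
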